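\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hf}{\tfrac12}
\newcommand{\defi}{\stackrel{\mathrm{def}}{=}}
\newcommand{\done}{\hfill$\square$}

\title{A short proof of Voros's\\ discretized Keiper/Li criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voros's explicit sequence $\{\Lambda_n\}$ behaves as $\log n+C+o(1)$ if the Riemann Hypothesis holds, and is governed by the zeros off the critical line otherwise. We give a short proof of this alternative. The weights in $\Lambda_n$ come from a Legendre polynomial, so the main term can be summed \emph{exactly}, to a harmonic number, and no steepest descent is needed. When the Hypothesis fails we reduce the remainder to $O(\log^2 n)$, and we prove that growing oscillations of both signs do occur.
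\end{abstract}

The Riemann Hypothesis (RH) places every nontrivial zero $\rho$ of $\zeta(x)$ on the line $\Re x=\hf$. In \cite{V17}, Voros attached to it the sequence
\begin{equation}\label{Lam}
\Lambda_n \defi \sum_{m=1}^n \frac{p_{nm}}{2m-1}\,\log 2\xi(2m),\qquad
p_{nm}\defi\frac{(-1)^{n-m}\,(2n+2m)!}{4^n\,(n+m)!\,(n-m)!\,(2m)!},
\end{equation}
where $\xi$ is the completed zeta function. His main result is an alternative for $n\to\infty$. Under RH, $\Lambda_n=\log n+C+o(1)$ with an explicit $C$. Otherwise, each zero $\rho'$ to the right of the line brings in an oscillating term of size $n^{\Re\rho'-1/2}/\log n$. The present note proves this result again, by lighter means.

We first (\S~1) list the classical facts to be used, and recall the earlier derivation. In \S~2 we express $\Lambda_n$ through the zeros, and exhibit a function which mimics $\log 2\xi$ at infinity and for which the sum (\ref{Lam}) has a \emph{closed form}.

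The alternative is stated in \S~3.1, and all its asymptotic formulae are proved in \S\S~3.2--3.3. Two complements follow. In \S~3.4 we show that the terms from different zeros cannot cancel one another, a point not treated in \cite{V17}. In \S~3.5 we cover the Dirichlet L-functions considered there.

\section{Notations and background}

\noindent$\bullet$ $2\xi(x)\defi x(x-1)\pi^{-x/2}\Gamma(x/2)\zeta(x)$, so that $2\xi(0)=2\xi(1)=1$. Its zeros $\rho$ are nonreal and lie in $\{0<\Re x<1\}$. Sums over zeros count multiplicities and \emph{pair each zero with its conjugate}. We write $\rho'$ for a zero with $\Re\rho'>\hf$.
\smallskip

\noindent$\bullet$ Hadamard's product \cite[chap.~12]{Da} gives the absolutely convergent series
\begin{equation}\label{Had}
\log 2\xi(a)=\sum_\rho\log|1-a/\rho|\qquad(a\in\mathbb R).
\end{equation}

\noindent$\bullet$ The number $N(T)$ of zeros with $0<\Im\rho\le T$ obeys \cite[chap.~15]{Da}
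\begin{equation}\label{RvM}
N(T)=\frac{T}{2\pi}\log\frac{T}{2\pi\e}+O(\log T)\qquad(T\to\infty).
\end{equation}

\noindent$\bullet$ $\gamma$ is Euler's constant, $H_\nu\defi\sum_{k=1}^\nu 1/k$ and $h_m\defi\sum_{k=1}^m 1/(2k-1)$. The function $\psi\defi\Gamma'/\Gamma$ satisfies
\begin{equation}\label{psi}
\psi(m+\hf)=2h_m-\gamma-\log4,\qquad \psi(z)=\log z+O(1/|z|)\quad(\Re z\ge\hf).
\end{equation}

\noindent$\bullet$ The Legendre polynomials \cite[chaps.~3--4]{Sz} are
\begin{equation}\label{Pnu}
P_\nu(y)=2^{-\nu}\sum_{0\le j\le\nu/2}\frac{(-1)^j\,(2\nu-2j)!}{j!\,(\nu-j)!\,(\nu-2j)!}\,y^{\nu-2j}.
\end{equation}
They are orthogonal on $[-1,1]$ with squared norms $2/(2\nu+1)$, they have $P_\nu(1)=1$ and $P_\nu'(1)=\hf\nu(\nu+1)$, and they obey the Christoffel--Darboux formula
\begin{equation}\label{CD}
\frac{P_{k-1}(y)-P_k(y)}{1-y}=\frac1k\sum_{j=0}^{k-1}(2j+1)P_j(y).
\end{equation}

\subsection{Earlier work}

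The model for (\ref{Lam}) is the sequence of Taylor coefficients $\lambda_n$ of $\log2\xi(1/(1-z))$, due to Keiper \cite{K}. Li \cite{Li} proved that their nonnegativity is equivalent to RH. Assuming RH, Oesterl\'e found their asymptotic form by writing them as Fourier integrals of $N(T)$ and discarding the remainder in (\ref{RvM}) by the Riemann--Lebesgue lemma; we know this unpublished argument from \cite[\S~1.3.2]{V17}. Arias de Reyna \cite{AR} later showed that RH holds if and only if the error in that form is square-summable.

Voros sketched the alternative for $\{\Lambda_n\}$ in \cite{V16}, gave the detailed derivation in \cite{V17}, and surveyed it in \cite{V22}. We know of no other proof. His treatment of the case RH false deforms a contour integral of $\xi'/\xi$ by steepest descent, with two separate large-$n$ regimes. For RH true he follows Oesterl\'e, but the phase is now nonlinear. The Riemann--Lebesgue lemma is then reproved from the concavity of that phase. The main term, which is the longest step, is reached through parametric integrals, evaluated by steepest descent in both regimes and differentiated in the parameter.

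\subsection{What is kept and what changes}

We keep Voros's functions $g_n,f_n,F_n$, his sum over the zeros, and his use of Laplace's method on a horizontal path for a single zero. We also keep Oesterl\'e's plan of integrating against $N(T)$.

The main change is to approximate $N(T)$ by a digamma expression in place of the logarithm in (\ref{RvM}). The main term then becomes the finite identity (\ref{exact}). Besides, the Riemann--Lebesgue step reduces to dominated convergence, and the deformation for RH false to a termwise bound.

\section{The sequence $\{\Lambda_n\}$ in Legendre form}

\subsection{The rational kernel}

Following \cite{V17}, let
\begin{equation}\label{gf}
g_n(x)\defi\prod_{m=1}^n\frac{x+2m-1}{x-2m},\qquad f_n(x)\defi\frac{g_n(x)}{x(x-1)}.
\end{equation}
For $0\le m\le n$, the residue of $g_n(x)/x$ at $x=2m$ is
\[
\frac{(2m+1)(2m+3)\cdots(2m+2n-1)}{(-1)^{n-m}\,2^n\,m!\,(n-m)!}=p_{nm}.
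\]
From this and from (\ref{Pnu}), respectively,
\begin{equation}\label{Leg}
\frac{g_n(x)}{x}=\sum_{m=0}^n\frac{p_{nm}}{x-2m},\qquad\qquad P_{2n}(y)=\sum_{m=0}^n p_{nm}\,y^{2m}.
\end{equation}
(Such a correspondence is classical in the theory of M\"untz--Legendre polynomials \cite{BEZ}; we have not seen it applied to $\Lambda_n$.)

Two properties of $g_n$ will serve repeatedly. First, Euler's limit formula $\prod_{m=1}^n(m+u)/(n!\,n^u)\to1/\Gamma(1+u)$ gives, locally uniformly in $\{\Re x<2\}$,
\begin{equation}\label{A}
\begin{gathered}
g_n(x)=(-1)^n\,n^{x-1/2}\,\bigl(g(x)+o(1)\bigr),\\
g(x)\defi\frac{\Gamma(1-x/2)}{\Gamma((x+1)/2)}=\frac{\sqrt\pi\;2^{x-1}}{\sin(\pi x/2)\,\Gamma(x)}.
\end{gathered}
\end{equation}
Second, the $m$-th factor of $g_n$ has squared modulus $1+(4m-1)(2\Re x-1)/|x-2m|^2$. So for $\hf\le\sigma\le1$,
\begin{equation}\label{B}
\Re x\le\sigma\quad\Longrightarrow\quad|g_n(x)|\le|g_n(\sigma)|=O(n^{\sigma-1/2}).
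\end{equation}
In particular $|g_n(x)|\le1$ for $\Re x\le\hf$.

\subsection{$\Lambda_n$ as a sum over the zeros}

The poles $a=0,1,2,4,\ldots,2n$ of $f_n$ are simple. Their residues $r_a$ add up to $0$ because $f_n(x)\sim x^{-2}$ at infinity, and $r_{2m}=p_{nm}/(2m-1)$. Hence
\begin{equation}\label{F}
F_n(x)\defi\int_\infty^x f_n(y)\,\dd y=\sum_a r_a\log(1-a/x),\qquad x\in\mathbb C\setminus[0,2n].
\end{equation}
As $\log2\xi$ vanishes at $0$ and $1$, (\ref{Lam}) says that $\Lambda_n=\sum_a r_a\log2\xi(a)$. Inserting (\ref{Had}), as is customary for the $\lambda_n$, we get at once
\begin{equation}\label{sum}
\Lambda_n=\sum_\rho\Re F_n(\rho)=\sum_\rho F_n(\rho).
\end{equation}

\subsection{An exactly summable substitute for $\log2\xi$}

Let
\begin{equation}\label{M}
M(x)\defi\frac{x-1}{2}\Bigl[\psi\Bigl(\frac{x+1}{2}\Bigr)-\log(\pi\e)\Bigr],\qquad
\kappa\defi\hf(\gamma+\log4\pi+1).
\end{equation}
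By (\ref{psi}), $M(2m)=(2m-1)(h_m-\kappa)$, and for $T\to+\infty$,
\begin{equation}\label{ImM}
\frac1\pi\Im M(\hf+\mi T)=\frac{T}{2\pi}\log\frac{T}{2\pi\e}+O(1).
\end{equation}
Integrating (\ref{CD}) and summing over $k\le\nu$ gives the first of the well-known formulae
\begin{equation}\label{harm}
\frac12\int_{-1}^1\frac{1-P_\nu(y)}{1-y}\,\dd y=H_\nu,\qquad
\frac12\int_{-1}^1\frac{1-y^j}{1-y}\,\dd y=h_{\lceil j/2\rceil};
\end{equation}
the second is the integral of a geometric sum. Since $\sum_{m=0}^n p_{nm}=P_{2n}(1)=1$, they imply $\sum_{m=1}^n p_{nm}h_m=H_{2n}$. With $p_{n0}=g_n(0)$, we obtain the identity
\begin{equation}\label{exact}
\sum_{m=1}^n r_{2m}\,M(2m)=H_{2n}-\kappa+\kappa\,g_n(0).
\end{equation}

\section{The sequential criterion for RH}

\subsection{Asymptotic alternative}

The following statements hold as $n\to\infty$.
\medskip

\noindent$\bullet$ \textbf{RH false.} For each $\sigma\in[\hf,1]$,
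\begin{equation}\label{T1}
\Lambda_n=\sum_{\Re\rho'>\sigma}F_n(\rho')+O(n^{\sigma-1/2}\log^2n),
\end{equation}
and for each fixed $\rho'$,
\begin{equation}\label{T2}
F_n(\rho')\sim\frac{g(\rho')}{\rho'(\rho'-1)}\,(-1)^n\,\frac{n^{\rho'-1/2}}{\log n}.
\end{equation}
Moreover, whenever $0<\alpha<\Re\rho'-\hf$ for some $\rho'$,
\begin{equation}\label{T3}
\limsup n^{-\alpha}\Lambda_n=+\infty,\qquad\liminf n^{-\alpha}\Lambda_n=-\infty.
\end{equation}

\noindent$\bullet$ \textbf{RH true.}
\begin{equation}\label{T4}
\Lambda_n=\log n+C+o(1),\qquad C=\hf(\gamma-\log\pi-1).
\end{equation}

Formulae (\ref{T2}) and (\ref{T4}) are those of \cite[\S~3.1]{V17}. In place of (\ref{T1}), that paper has a truncated sum with an exponential remainder,
\begin{equation}\label{T0}
\Lambda_n=\sum_{\rho'-1/2\,\in\,2n\mathcal D_{R_0}}F_n(\rho')+o(R^n)\qquad(R>R_0>1),
\end{equation}
where $\mathcal D_{R_0}\defi\{X\mid\Re\int_\infty^X\log(1-Y^{-2})\,\dd Y>\log R_0\}$. We prove this form too. The case $\sigma=\hf$ of (\ref{T1}) also sharpens the remainder $o(n^\varepsilon)$ announced in \cite{V16}.

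\subsection{Proof for the case RH false}\label{false}

\emph{1) The sum over the zeros.} Let $x=s+\mi T$ with $0\le s\le\sigma$ and $T>0$. Integration along the vertical ray above $x$ gives
\begin{equation}\label{vert}
\Re F_n(x)=\int_T^\infty\Im f_n(s+\mi U)\,\dd U.
\end{equation}
By (\ref{B}), the integrand is $O(n^{\sigma-1/2}/U^2)$. For $U\ge n^2$ we have a second bound. The $m$-th factor of $g_n(s+\mi U)$ is within $(4m-1)/U$ of $1$, so $g_n(s+\mi U)=1+O(n^2/U)$ and
\begin{equation}\label{tail}
f_n(s+\mi U)=-U^{-2}+O(n^2/U^3),
\end{equation}
whose leading term is real. Thus $\Re F_n(x)$ is $O(n^{\sigma-1/2}/T)$ always, and $O(n^2/T^2)$ for $T\ge n^2$, with absolute constants. By (\ref{RvM}) and partial summation,
\begin{equation}\label{abs}
\begin{split}
\sum_{\Re\rho\le\sigma}|\Re F_n(\rho)|
&\ll\sum_{0<\Im\rho\le n^2}\frac{n^{\sigma-1/2}}{\Im\rho}+\sum_{\Im\rho>n^2}\frac{n^2}{(\Im\rho)^2}\\
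&\ll n^{\sigma-1/2}\log^2n.
\end{split}
\end{equation}
With (\ref{sum}), this proves (\ref{T1}). For $\sigma=1$ it shows that deleting \emph{any} set of conjugate pairs from (\ref{sum}) costs only $O(\sqrt n\log^2n)$, whence (\ref{T0}). \done
\medskip

\noindent\emph{2) A single zero.} In $\{\Re x<\hf\}$ we have $|g_n|\le1$ by (\ref{B}), and $g_n\to0$ pointwise by (\ref{A}). So by dominated convergence,
\begin{equation}\label{zero}
F_n(\hf+\mi T)=\int_{-\infty}^{1/2}f_n(s+\mi T)\,\dd s\longrightarrow0\qquad\text{for each real }T\ne0.
\end{equation}
For $\rho'=\hf+t+\mi T$, we prolong this path up to $\rho'$ and put $x=\rho'-v/\log n$ on the added segment. By (\ref{A}), which is uniform there,
\[
F_n(\rho')=o(1)+(-1)^n\,\frac{n^{\rho'-1/2}}{\log n}\int_0^{t\log n}\frac{g(x)+o(1)}{x(x-1)}\,\e^{-v}\,\dd v.
\]
By dominated convergence again, the last integral tends to $g(\rho')/[\rho'(\rho'-1)]$, which is nonzero. This is (\ref{T2}). \done

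\subsection{Proof for the case RH true}\label{true}

Put $k_n(T)\defi2\Im f_n(\hf+\mi T)$. For fixed $n$ this is $O(T^{-3})$, by (\ref{tail}). Under RH, (\ref{sum}), (\ref{vert}) and Fubini's theorem give
\begin{equation}\label{split}
\Lambda_n=\int_0^\infty k_nN\,\dd T=\frac1\pi\int_0^\infty k_n(T)\Im M(\hf+\mi T)\,\dd T+\int_0^\infty k_nE\,\dd T,
\end{equation}
where $E(T)\defi N(T)-\pi^{-1}\Im M(\hf+\mi T)$ is $O(\log(T+2))$ by (\ref{RvM}) and (\ref{ImM}).
\medskip

\noindent\emph{1) The last integral tends to $0$.} Let $\dd\mu=\dd T/(T^2+\frac14)$ on $(0,\infty)$. By (\ref{B}), the linear forms $\phi\mapsto\int_0^\infty k_n\phi\,\dd T$ have norm at most $2$ on $L^1(\mu)$. They tend to $0$ on the indicator function of each half-line $[T,\infty)$, $T>0$, by (\ref{vert}) and (\ref{zero}). These indicators span a dense subspace. So the forms tend to $0$ on every element of $L^1(\mu)$, and $E$ is one.
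\medskip

\noindent\emph{2) The other term is the sum (\ref{exact}).} In $\{\Re x\ge\hf\}$, consider
\[
[f_n(x)-f_n(1-x)]\,M(x).
\]
Since $M$ is holomorphic there and $M(1)=0$, its only possible poles are $x=2m$ for $1\le m\le n$, with residues $r_{2m}M(2m)$. At infinity the bracket is $O(|x|^{-3})$ and $M(x)=O(|x|\log|x|)$, so the integrals over large semicircles tend to $0$. At $x=\hf+\mi T$ we have $1-x=\bar x$, and the bracket equals $\mi k_n(T)$. The residue theorem, with the line run downwards, yields
\[
\sum_{m=1}^n r_{2m}M(2m)=\frac1{2\pi\mi}\int_{-\infty}^\infty k_n(T)\,M(\hf+\mi T)\,\dd T
=\frac1\pi\int_0^\infty k_n(T)\Im M(\hf+\mi T)\,\dd T,
\]
because $k_n$ and $\Im M$ are odd in $T$ while $\Re M$ is even.
\medskip

As $g_n(0)\to0$ by (\ref{A}), we conclude that
\[
\Lambda_n=H_{2n}-\kappa+o(1)=\log2n+\gamma-\kappa+o(1),
\]
which is (\ref{T4}). \done

\subsection{Oscillations, and the asymptotic Li criterion}

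Voros's formulae (\ref{T2}), (\ref{T4}), (\ref{T0}) are now proved. From them he infers that RH holds if and only if $\Lambda_n>0$ for all large $n$ \cite[\S~3.4]{V17}. This takes one more argument, since (\ref{T2}) is not uniform in $\rho'$ and infinitely many terms might cancel. It does follow from (\ref{T4}) and (\ref{T3}).

To prove (\ref{T3}) we expand $\log2\xi$ in an interpolation series, as B\'aez-Duarte \cite{BD} and Flajolet--Vepstas \cite{FV} did for $1/\zeta$ and $\zeta$. Positivity will turn a one-sided bound into absolute convergence, in the spirit of Landau's oscillation theorem.

Let $0<\alpha<\hf$, and assume that $\epsilon\Lambda_n\le Kn^\alpha$ for all $n\ge1$, with a fixed sign $\epsilon$ and some $K>0$. We must show that $\xi$ has no zero in $\{\Re x>\hf+\alpha\}$.
\medskip

\noindent\emph{1) Inversion of (\ref{Lam}).} By (\ref{Leg}), for $\Re x>-1$,
\begin{equation}\label{w}
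\begin{split}
w_n(x)&\defi(4n+1)\int_0^1y^xP_{2n}(y)\,\dd y\\
&=\frac{4n+1}{x+1}\,g_n(-1-x)=\frac{4n+1}{x+1}\prod_{k=1}^n\frac{x-2k+2}{x+2k+1}.
\end{split}
\end{equation}
The numbers $w_n(2m)$ are nonnegative and vanish for $n>m$. By orthogonality, $y^{2m}=\sum_{n\ge0}w_n(2m)P_{2n}(y)$. Taking the value and the derivative at $y=1$, we get
\begin{equation}\label{mom}
\sum_{n\ge0}w_n(2m)=1,\qquad\sum_{n\ge0}w_n(2m)\,n(2n+1)=2m.
\end{equation}
Let $\ell(x)\defi(x-1)^{-1}\log2\xi(x)$ for $\Re x>1$. By Stirling's formula and the Euler product, $\ell(x)=O(\log|x|)$ for $\Re x\ge\frac32$. The linear map $1\mapsto0$, $y^{2m}\mapsto\ell(2m)$ sends $P_{2n}$ to $\Lambda_n$. Hence
\begin{equation}\label{inv}
\ell(2m)=\sum_{n\ge1}w_n(2m)\,\Lambda_n\qquad(m\ge1).
\end{equation}

\noindent\emph{2) A bound for $|\Lambda_n|$ on average.} Our assumption implies $|\Lambda_n|\le2Kn^\alpha-\epsilon\Lambda_n$. By (\ref{mom}) and Jensen's inequality, $\sum_n w_n(2m)\,n^\alpha\le m^{\alpha/2}$. So (\ref{inv}) gives
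\[
\sum_{n\ge1}w_n(2m)\,|\Lambda_n|\le2Km^{\alpha/2}+|\ell(2m)|=O(m^{\alpha/2}).
\]
Take $m=3J^2$ with $J$ a positive integer. For $n\le J$, the product in (\ref{w}) at $x=2m$ is at least $1-\sum_{k\le n}(4k-1)/(2m)\ge\hf$, so that $w_n(2m)\ge n/(4J^2)$. Therefore $\sum_{n\le J}n|\Lambda_n|=O(J^{2+\alpha})$, and by dyadic summation,
\begin{equation}\label{conv}
\sum_{n\ge1}|\Lambda_n|\,n^{-1-\beta}<\infty\qquad\text{for all }\beta>\alpha.
\end{equation}

\noindent\emph{3) Analytic continuation.} By (\ref{w}) and (\ref{A}), $w_n(x)=O(n^{-1/2-\Re x})$ locally uniformly. So by (\ref{conv}), $S(x)\defi\sum_{n\ge1}w_n(x)\Lambda_n$ is holomorphic in $\{\Re x>\hf+\alpha\}$. For $n\ge2$ we can regroup (\ref{w}) as
\[
w_n(x)=\frac{(4n+1)\,x\,(x-2)}{(x+2n-3)(x+2n-1)(x+2n+1)}\prod_{k=1}^{n-2}\frac{x-2k-2}{x+2k-1}.
\]
When $\Re x\ge\frac32$, each factor of this product has modulus at most $1$. There $w_n(x)=O(|x|^2/n^2)$ uniformly (also for $n=1$), hence $S(x)=O(|x|^2)$.

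Thus $(S-\ell)/x^2$ is bounded and holomorphic in $\{\Re x>\frac32\}$, and by (\ref{inv}) it vanishes at $x=2,4,6,\ldots$ By Blaschke's theorem \cite[Thm~15.23]{Ru}, a bounded holomorphic function on a right half-plane is identically zero if it has distinct real zeros $x_m\to+\infty$ with $\sum1/x_m=\infty$. So $S=\ell$ there. By continuation, $2\xi(x)=\e^{(x-1)S(x)}\ne0$ throughout $\{\Re x>\hf+\alpha\}$. \done

\subsection{The alternative for the Generalized RH}

Let $\chi$ be a real primitive character of modulus $d>1$, with $\chi(-1)=(-1)^b$, $b\in\{0,1\}$, and let $\xi_\chi(x)\defi(\pi/d)^{-x/2}\Gamma(\hf(x+b))L_\chi(x)$. The sequence $\Lambda_{\chi,n}$ of \cite[\S~3.5]{V17} is $\sum_a r_a\log[\xi_\chi(a)/\xi_\chi(1)]$, where $2m$ is changed to $2m+b$ in (\ref{gf}). Then (\ref{T1}), (\ref{T2}), (\ref{T0}) hold for $\Lambda_{\chi,n}$, and so does (\ref{T4}) if all zeros of $\xi_\chi$ have real part $\hf$, with
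\[
g(x)=\frac{\Gamma(1+(b-x)/2)}{\Gamma((x+b+1)/2)}\qquad\text{and}\qquad C+\hf\log d\ \text{ in place of }C.
\]
(For $b=1$, the expression of $g$ printed in \cite{V17} lacks a factor $(x-1)/x$.)

Indeed, (\ref{Had}) holds for $\xi_\chi/\xi_\chi(1)$, and (\ref{RvM}) holds with $\log(Td/2\pi\e)$ \cite[chaps.~12, 16]{Da}. The proofs of (\ref{A}), (\ref{B}), (\ref{tail}) are the same, with $4m+2b-1$ for $4m-1$. Two points need attention.
\medskip

\noindent\emph{1) The substitute function.} Put $M_d(x)\defi M(x)+\hf(x-1)\log d$ and $\kappa_d\defi\kappa-\hf\log d$. In \S~\ref{true} we use $M_d(x+b)-M_d(1+b)$, which vanishes at $x=1$ and obeys (\ref{ImM}) with $\log(Td/2\pi\e)$. For $b=0$, (\ref{exact}) holds with $\kappa_d$. For $b=1$ and $0\le m\le n$,
\[
(2m+1)\,r_{2m+1}=\frac{(-1)^{n-m}\,(2n+2m+1)!}{4^n\,(n+m)!\,(n-m)!\,(2m+1)!}
\]
is the coefficient of $y^{2m+1}$ in $P_{2n+1}$, and $\sum_{m=0}^n r_{2m+1}=-r_0=g_n(0)$. So by (\ref{harm}), the identity (\ref{exact}) becomes
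\[
\sum_{m=1}^n r_{2m+1}\,[M_d(2m+2)-M_d(2)]=H_{2n+1}-\kappa_d-M_d(2)\,g_n(0).
\]
For both parities the result is $\log n+C+\hf\log d+o(1)$.
\medskip

\noindent\emph{2) Real zeros.} There may be finitely many, in $(0,1)$. On that interval we read $F_n(x)$ as $\Re F_n(x+\mi0)=\sum_a r_a\log|1-a/x|$, which preserves (\ref{sum}). Then $F_n(\hf)=\hf\int_0^\infty k_n\,\dd T\to0$ by step 1 of \S~\ref{true}, so a zero at $\hf$ does not affect (\ref{T4}). Next, $F_n(x)=F_n(\hf)+\int_{1/2}^x f_n(y)\,\dd y$ is $O(n^{\sigma-1/2})$ for fixed $x\le\sigma$ by (\ref{B}), which preserves (\ref{abs}). For $x>\hf$, the same formula gives (\ref{T2}) as in \S~\ref{false}. \done

\subsection*{Concluding remark}

In \S~\ref{true}, RH served only to identify each $\rho$ with $\hf+\mi\Im\rho$. Hence, \emph{unconditionally},
\[
\Lambda_n=\log n+C+\sum_{\Re\rho\ne1/2}\bigl[F_n(\rho)-F_n(\hf+\mi\Im\rho)\bigr]+o(1).
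\]
The logarithmic trend therefore persists if RH fails, and the oscillations add to it. Voros saw such a superposition numerically on a Davenport--Heilbronn function \cite[\S~4.4]{V17}.

\begin{thebibliography}{99}

\bibitem{AR} J. Arias de Reyna, \emph{Asymptotics of Keiper--Li coefficients}, Funct. Approx. Comment. Math. \textbf{45} (2011) 7--21.

\bibitem{BD} L. B\'aez-Duarte, \emph{A sequential Riesz-like criterion for the Riemann hypothesis}, Int. J. Math. Math. Sci. \textbf{2005}:21 (2005) 3527--3537.

\bibitem{BEZ} P. Borwein, T. Erd\'elyi and J. Zhang, \emph{M\"untz systems and orthogonal M\"untz--Legendre polynomials}, Trans. Amer. Math. Soc. \textbf{342} (1994) 523--542.

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer (2000).

\bibitem{FV} P. Flajolet and L. Vepstas, \emph{On differences of zeta values}, J. Comput. Appl. Math. \textbf{220} (2008) 58--73; arXiv:math/0611332.

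\bibitem{K} J.B. Keiper, \emph{Power series expansions of Riemann's $\xi$ function}, Math. Comput. \textbf{58} (1992) 765--773.

\bibitem{Li} X.-J. Li, \emph{The positivity of a sequence of numbers and the Riemann Hypothesis}, J. Number Theory \textbf{65} (1997) 325--333.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill (1987).

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. (1975).

\bibitem{V16} A. Voros, \emph{Simplifications of the Keiper/Li approach to the Riemann Hypothesis}, arXiv:1602.03292.

\bibitem{V17} A. Voros, \emph{Discretized Keiper/Li approach to the Riemann Hypothesis}, Exp. Math. \textbf{29} (2020) 452--469; arXiv:1703.02844.

\bibitem{V22} A. Voros, \emph{From asymptotic to closed forms for the Keiper/Li approach to the Riemann Hypothesis}, arXiv:2204.01036.

\end{thebibliography}

\end{document}
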